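\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbD}{\mathbb{D}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\ol}{\overline}
\newcommand{\veps}{\varepsilon}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\dist}{dist}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Clock Behavior of the Zeros of OPUC]
{Clock Behavior of the Zeros of OPUC:\\ Analytic Arcs and Optimal Remainders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a necessary and sufficient condition for the zeros of OPUC to be
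equally spaced, with $o(n)$ exceptions, along any arc of the critical circle
across which the inverse Szeg\H{o} function continues analytically. For
Verblunsky coefficients $\alpha_n=\sum_\ell C_\ell b_\ell^n+b^n\veps_n$ with
$|b_\ell|=b<1$, we prove equal spacing of the bulk of the zeros if
$\veps\in\ell^2$, and of all but boundedly many if $\veps_n=O(e^{-c\sqrt n})$.
Both thresholds are sharp.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

This paper concerns the distances between neighboring zeros of orthogonal
polynomials on the unit circle (OPUC); our notation and background facts come
from \cite{OPUC}. The monic OPUC of a probability measure $\mu$ are generated
from its Verblunsky coefficients $\alpha_n\in\bbD$ by
\begin{equation}\label{1.1}
\Phi_{n+1}(z)=z\Phi_n(z)-\bar\alpha_n\Phi_n^*(z),\qquad
\Phi_n^*(z)=z^n\,\ol{\Phi_n(1/\bar z)}.
\end{equation}
We assume throughout that
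\begin{equation}\label{1.2}
b\equiv\limsup_{n\to\infty}|\alpha_n|^{1/n}\in(0,1],\qquad
\frac1n\sum_{m<n}|\alpha_m|\to0.
\end{equation}
The second condition is automatic if $b<1$. We call $|z|=b$ the critical
circle, put $z_\theta=be^{i\theta}$, and write $D$ for the Szeg\H{o} function.
The main earlier results are these:
\begin{itemize}
\item[(a)] If $|\alpha_n|^{1/n}\to b$, the zeros equidistribute on the critical
circle (Mhaskar--Saff \cite{MhS}). If $b<1$, their limit points in $|z|>b$ are
the zeros of $D(1/\bar z)^{-1}$, the Nevai--Totik points \cite{NT}.
\item[(b)] If $b<1$ and, with $|b_\ell|=b$ and $\Delta<1$,
\begin{equation}\label{1.3}
\alpha_n=\sum_{\ell=1}^LC_\ell b_\ell^n+O((b\Delta)^n),
\end{equation}
then the zeros near the critical circle have angular spacing $2\pi/n$, with a
gap at each $\bar b_\ell$. This is due to Simon \cite{S1,S2}, following
Barrios--L\'opez--Saff \cite{BLS}. For $L\ge2$ it needs a proviso; see
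Section~\ref{s8}.
\item[(c)] Mart\'inez-Finkelshtein--McLaughlin--Saff obtained the same spacing,
away from finitely many points, when the first singularities of $D^{-1}$ are
poles of any order \cite{MMS1}, and for $b=1$ when the weight is analytic apart
from finitely many algebraic singularities \cite{MMS2}.
\end{itemize}

Both (b) and (c) come from explicit asymptotics, which require singularities of
an explicit type. Finding general hypotheses is posed as a challenge in
\cite[Section~3]{MMS1}. Expectation~2 of \cite{S1} predicts equal spacing when
$\alpha_n/b^n$ converges fast enough, and it is proved there for exponential
convergence. We address both points.

List the zeros $z_1,\dots,z_n$ of $\Phi_n$, with multiplicity, in order of
increasing argument. Ties are broken arbitrarily, and $z_{n+1}=z_1$. Call $z_j$
\emph{$\veps$-regular} if
\[
\bigl||z_j|-b\bigr|<\veps\qquad\text{and}\qquad
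|z_{j+1}-e^{2\pi i/n}z_j|<\veps|z_j|/n.
\]
Let $I$ be a nonempty open interval of angles, or the whole circle, and let
$\calN$ be an infinite set of integers. We say there is \emph{clock behavior on
$I$ along $\calN$} if, for each $\veps>0$ and each compact interval
$J\subset I$, the number of $\veps$-regular zeros with argument in $J$ is
$n|J|/2\pi+o(n)$ as $n\to\infty$ in $\calN$. Our results are:
\begin{itemize}
\item[(a$'$)] Suppose that $\sum\bar\alpha_mz^{-m-1}$ continues analytically
across $\{z_\theta\mid\theta\in I\}$ (if $b=1$, that $\mu$ has a positive
analytic weight there). Then clock behavior on $I$ is \emph{equivalent} to
equidistribution on the critical circle, and also to an explicit condition on
the $|\alpha_m|$ (Theorem~\ref{T4.3}). In particular, it holds under the
hypothesis of (a). Nothing is assumed about the singularities off the arc.
Smoothness cannot replace analyticity (Example~\ref{E7.1}).
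\item[(b$'$)] In \eqref{1.3}, the sum may be any absolutely convergent series
and the remainder may be $b^n\veps_n$ with $\veps\in\ell^2$. There is still
clock behavior on the whole circle (Corollary~\ref{C5.2}). The exponent $2$ is
sharp, and $\alpha_{n+1}/\alpha_n\to b$ does not imply clock behavior
(Example~\ref{E7.2}).
\item[(c$'$)] If the remainder in \eqref{1.3} is $O(b^ne^{-c\sqrt n})$, we
describe all but boundedly many zeros, with error bounds. The $C_\ell$ may be
polynomials in $n$ (Theorem~\ref{T6.1}). One cannot replace $\sqrt n$ by
$n^\gamma$ for any $\gamma<\frac12$ (Example~\ref{E7.3}).
\end{itemize}
For instance, (a$'$) gives clock behavior for $\alpha_n=(n+2)^{-\beta}$ with
any $\beta>0$.

The proof of (a$'$) uses no asymptotic formula. We write $\Phi_n$ as
$z^nA_n+b^nB_n$, where $A_n$ and $B_n$ are only known to be of subexponential
size. We then show that the set where the two terms balance contains most of a
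Lipschitz graph, on which the Cauchy transform controls the logarithmic
derivative of $A_n/B_n$. The proof of (b$'$) is an averaged form of Liouville's
theorem. For (c$'$) we combine Simon's view of \eqref{1.1} as an inhomogeneous
equation \cite{S2} with quasianalyticity.

Sections~\ref{s2} and \ref{s3} contain the estimates on $\Phi_n$.
Sections~\ref{s4}, \ref{s5}, and \ref{s6} prove (a$'$), (b$'$), and (c$'$).
Section~\ref{s7} has the counterexamples, and Section~\ref{s8} compares our
results with \cite{S2}.

\section{Asymptotics Away From the Critical Circle}\label{s2}

Put $\Lambda_n=\prod_{m<n}(1+|\alpha_m|)$. By \eqref{1.2},
$\Lambda_n=e^{o(n)}$, and $\Lambda_n$ is bounded if $b<1$. Since
$\Phi_{n+1}^*=\Phi_n^*-\alpha_nz\Phi_n$ and $|\Phi_n|\le|\Phi_n^*|$ on
$\ol\bbD$,
\begin{equation}\label{2.1}
\prod_{m<n}(1-|\alpha_m|)\le|\Phi_n^*|\le\Lambda_n\quad\text{on }\ol\bbD.
\end{equation}
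Applying \eqref{1.1} $k$ times gives
\begin{equation}\label{2.2}
\Phi_n=z^k\Phi_{n-k}-\sum_{m=n-k}^{n-1}\bar\alpha_mz^{n-1-m}\Phi_m^*.
\end{equation}
Parts (i), (iii), and (iv) below are essentially known \cite{NT,S2,MMS1}.

\begin{proposition}\label{P2.1}
{\rm(i)} $|\Phi_n(z)|\le e^{o(n)}\max(b,|z|)^n$, uniformly in $\bbC$.

{\rm(ii)} For $0\le k<n$, we have
$|\alpha_{n-1-k}|\le\Lambda_n^2(4/b)^k\max_{|z|\le b/2}|\Phi_n(z)|$.

{\rm(iii)} Let $b<1$ and $d=D(0)/D$. On $\ol\bbD$, $d$ has no zeros and
$\Phi_n^*-d=O(q^n)$ for each $q>b$. Locally uniformly in $b<|z|\le\infty$,
\[
z^{-n}\Phi_n(z)\to h(z)\equiv\ol{d(1/\bar z)}.
\]
The function $B_n=b^{-n}(\Phi_n-z^nh)$ obeys $|B_n|\le e^{o(n)}$ on
$r\le|z|\le1$ for each $r>b$.

{\rm(iv)} Let $b<1$ and $S(z)=\sum_m\bar\alpha_mz^{-m-1}$. Then $h/d+S$
continues analytically to $b^2<|z|<1$.
\end{proposition}

\begin{proof}
(i) For $|z|\le1$, use \eqref{2.1} and \eqref{2.2} with $k=n$. For $|z|\ge1$,
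\eqref{2.1} gives $|\Phi_n|\le\Lambda_n|z|^n$.

(ii) Let $F_n=\Phi_n/\Phi_n^*$ and $M_n=\max_{|z|\le b/2}|F_n|$. Then
$|\alpha_{n-1}|=|F_n(0)|\le M_n$ and
\[
|zF_{n-1}|=\biggl|\frac{F_n+\bar\alpha_{n-1}}{1+\alpha_{n-1}F_n}\biggr|
\le|F_n|+|\alpha_{n-1}|.
\]
Thus $M_{n-1}\le(4/b)M_n$, and so $|\alpha_{n-1-k}|\le(4/b)^kM_n$. Harnack's
inequality for $\log(\Lambda_n/|\Phi_n^*|)$ gives $|\Phi_n^*|\ge\Lambda_n^{-2}$
on $|z|\le\frac12$.

(iii) By \eqref{2.1}, $|\Phi_{n+1}^*-\Phi_n^*|\le C|\alpha_n|$ on $\ol\bbD$ and
the limit has no zeros. The limit is $d$ by Szeg\H{o}'s theorem. This also
gives the convergence of $z^{-n}\Phi_n$ for $|z|\ge1$. For $b<|z|\le1$,
\eqref{2.2} gives convergence, with
\begin{equation}\label{2.3}
h=1-\sum_{m\ge0}\bar\alpha_mz^{-m-1}\Phi_m^*,\qquad
b^nB_n=\sum_{m\ge n}\bar\alpha_mz^{n-1-m}\Phi_m^*.
\end{equation}
Hence $B_n=O((q/b)^n)$ on $r\le|z|\le1$ for each $q\in(b,r)$.

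(iv) By \eqref{2.3}, $h/d+S=1/d-\sum\bar\alpha_mz^{-m-1}(\Phi_m^*/d-1)$. By
(iii), this series converges for $b^2<|z|<1$.
\end{proof}

We will use two facts about a sequence of subharmonic functions $v_n$ that is
locally uniformly bounded above on a domain \cite[Theorem~4.1.9]{Hor}. First,
either $v_n\to-\infty$ locally uniformly, or a subsequence converges in
$L^1_{\rm loc}$ to a subharmonic function $v$. Second, along such a
subsequence, $\limsup\sup_Kv_n\le\sup_Kv$ for compact $K$ (Hartogs' lemma).

Let $u_n=\frac1n\log|\Phi_n|$, and let $\nu_n=\frac1{2\pi}\Delta u_n$ be the
normalized zero counting measure. The condition on the coefficients in (a$'$) is
\begin{equation}\label{G}
\lim_{n\in\calN}\ \max_{(1-\veps)n\le m<n}|\alpha_m|^{1/m}=b
\qquad\text{for every }\veps\in(0,1).
\end{equation}
It is the analog of the absence of Ostrowski gaps, which by the work of Carlson
and Bourion governs the equidistribution of zeros of sections of power series;
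see \cite{EF,Fer}. It always holds along some $\calN$.

\begin{proposition}\label{P2.2}
The sequence $u_n$ is precompact in $L^1_{\rm loc}(\bbC)$, and each limit $u$
equals $\log|z|$ on $|z|\ge b$.

{\rm(i)} If \eqref{G} holds, then $u_n\to\log\max(b,|z|)$ along $\calN$.
Equivalently, $\nu_n$ tends to the uniform measure on the critical circle.

{\rm(ii)} If \eqref{G} fails, there are $\veps>0$, $r<b$, and a limit $u$ along
a subsequence of $\calN$ with $u\le\log b+\veps\log|z/b|$ on $r\le|z|\le b$.
\end{proposition}

\begin{proof}
The zeros lie in $\bbD$, so $u_n\ge\log(|z|-1)$ for $|z|>1$. With
Proposition~\ref{P2.1}(i), this gives precompactness and
$u\le\log\max(b,|z|)$. On $b<|z|\le\infty$, the function $u-\log|z|$ is
subharmonic, nonpositive, and zero at $\infty$. So it vanishes there, and by
upper semicontinuity also on $|z|=b$.

(i) If $u\not\equiv\log b$ in $|z|<b$, then $u<\log b$ throughout that disk. By
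Hartogs' lemma, $\max_{|z|\le b/2}|\Phi_n|\le(be^{-2\eta})^n$ along a
subsequence, for some $\eta>0$. If $\veps$ is small,
Proposition~\ref{P2.1}(ii) gives $|\alpha_m|\le(be^{-\eta})^n$ for
$(1-\veps)n\le m<n$. This contradicts \eqref{G}.

(ii) For some $\veps>0$ and $0<r<b$, we have $|\alpha_m|\le r^m$ for
$(1-\veps)n\le m<n$ along a subsequence. Take $k=\lfloor\veps n\rfloor$ in
\eqref{2.2}. On $r\le|z|\le b$, every term is at most
$e^{o(n)}b^n|z/b|^{\veps n}$.
\end{proof}

\section{Asymptotics in the Critical Region}\label{s3}

We call $I$ an \emph{analytic arc} in either of two cases:
\begin{itemize}
\item $b<1$, and $h$ continues analytically across $\{z_\theta\mid\theta\in I\}$.
By Proposition~\ref{P2.1}(iv), it is equivalent that $S$ does.
\item $b=1$, and $d\mu=w\,d\theta/2\pi$ on $I$, with $w$ positive and real
analytic.
\end{itemize}

\begin{theorem}\label{T3.1}
Let $I$ be an analytic arc, let $J\subset I$ be a compact interval, and assume
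\eqref{G}. On a connected neighborhood $U$ of $\{z_\theta\mid\theta\in J\}$,
there are analytic functions $W,A_n,B_n$, with $W$ zero-free, such that
\begin{equation}\label{3.1}
W\Phi_n=z^nA_n+b^nB_n,
\end{equation}
and both $\frac1n\log|A_n|$ and $\frac1n\log|B_n|$ tend to $0$ in
$L^1_{\rm loc}(U)$ along $\calN$.
\end{theorem}

{\it Remark.} For $b=1$, \eqref{3.1} is the jump relation in the
Riemann--Hilbert problem for OPUC \cite{BDJ}.

\begin{proof}
We first obtain \eqref{3.1} with $|A_n|,|B_n|\le e^{o(n)}$ on compact subsets
of $U$.

Let $b<1$. Take $U\subset\bbD$, $W=1$, $A_n=h$, and $B_n=b^{-n}(\Phi_n-z^nh)$.
Fix $\delta>0$. Proposition~\ref{P2.1}(i) gives $|B_n|\le e^{\delta n+o(n)}$
where $|z|\le be^\delta$. Proposition~\ref{P2.1}(iii) gives $|B_n|\le e^{o(n)}$
elsewhere. Since $\delta$ is arbitrary, the bound follows.

Let $b=1$, and let $W$ be the continuation of $w$. Put
\[
\mathcal C_n(z)=\int\frac{t}{t-z}\,t^{-n}\Phi_n(t)\,d\mu(t).
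\]
Define $A_n=\mathcal C_n$ for $|z|<1$ and $B_n=-z^n\mathcal C_n$ for $|z|>1$.
By the Plemelj formula, their boundary values on the arc obey \eqref{3.1}, so
\eqref{3.1} continues each of them to $U$. By orthogonality,
$B_n=\sum_{k\ge1}z^{-k}\int t^k\Phi_n\,d\mu$. Since $\int|\Phi_n|\,d\mu\le1$,
we get $|A_n|\le(1-|z|)^{-1}$ inside the circle and $|B_n|\le(|z|-1)^{-1}$
outside. By \eqref{3.1} and Proposition~\ref{P2.1}(i), both functions are at
most $e^{o(n)}\bigl||z|-1\bigr|^{-1}$ on both sides. As $\log\bigl||z|-1\bigr|$
is locally integrable, the sub-mean value inequality over disks, applied to
$\log|A_n|$ and $\log|B_n|$, gives the bound.

Now let $v\le0$ be a subsequential limit of $\frac1n\log|B_n|$, possibly
$-\infty$. If $v\not\equiv0$, then $v<0$ on all of $U$. By Hartogs' lemma, on a
closed disk in $U\cap\{|z|<b\}$, both terms of \eqref{3.1} are then
exponentially smaller than $b^n$. This contradicts Proposition~\ref{P2.2}(i).
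For $A_n$, use a disk in $U\cap\{|z|>b\}$ and compare with $|z|^n$.
\end{proof}

More can be said for competing exponentials. Suppose that $b<1$ and
\begin{equation}\label{3.2}
\alpha_m=\beta_m+O(b^me^{-c\sqrt m}),\qquad
\beta_m=\sum_{\ell=1}^Lp_\ell(m)b_\ell^m,
\end{equation}
where $c>0$, $L\ge1$, the $b_\ell$ are distinct of modulus $b$, and the
$p_\ell$ are nonzero polynomials. Define
\[
\Pi(z)=\prod_\ell(z-\bar b_\ell)^{1+\deg p_\ell},\qquad
P_n(z)=b^{-n}\Pi(z)\sum_{k\ge0}\bar\beta_{n+k}z^{-k-1}.
\]
The series sums to a rational function whose exact denominator is $\Pi$. So
$P_n$ is a polynomial of degree less than $\deg\Pi$, with
$P_n(\bar b_\ell)\ne0$. For constant $p_\ell$ it is the polynomial $P_n$ of
\cite{S2}. Put $R_m=\bar\alpha_m\Phi_m^*/d-\bar\beta_m$ and
\[
g_n=\frac\Pi d-P_0-\Pi\sum_{m<n}R_mz^{-m-1}.
\]
We have
\begin{equation}\label{3.3}
\Pi\sum_{m<n}\bar\beta_mz^{n-1-m}=z^nP_0-b^nP_n,
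\end{equation}
so \eqref{2.2} with $k=n$ becomes the exact formula
\begin{equation}\label{3.4}
b^{-n}\Pi\Phi_n/d=(z/b)^ng_n+P_n.
\end{equation}
Let $Z_n$ be the zero set of $P_n$, and write $\rho(z,E)=\min(1,\dist(z,E))$.

\begin{theorem}\label{T3.2}
Assume \eqref{3.2}. Then $g=\Pi h/d$ is $C^\infty$ on $b\le|z|<1$ and has
finitely many zeros there, each of finite order. Let $\Xi$ be the set of those
on $|z|=b$. There are $\kappa,\delta,C>0$ such that for large $n$, on
\[
\bbA_n=\{b-\kappa n^{-1/2}\le|z|\le b+\delta\},
\]
the following hold.

{\rm(i)} $|g_n|\le C$ and $|P_n|\le n^C$.

{\rm(ii)} If $\xi\in\Xi$ has order $k$, then
$g_n(z)=c_\xi(z-\xi)^k+O(|z-\xi|^{k+1}+n^{-k-1})$ with $c_\xi\ne0$.

{\rm(iii)} If $\rho(z,\Xi)\ge1/n$, then $|g_n|\ge n^{-C}$ and
$|g_n'/g_n|\le C/\rho(z,\Xi)$.

{\rm(iv)} If $\rho(z,Z_n)\ge1/n$, then $|P_n|\ge n^{-C}$ and
$|P_n'/P_n|\le C/\rho(z,Z_n)$.
\end{theorem}

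{\it Remark.} The rate $e^{-c\sqrt m}$ is the threshold familiar from
Carleson's uniqueness theorem \cite{Car}, and from Pavlov's theorem on the
finiteness of the spectrum of nonselfadjoint Schr\"odinger operators
\cite{Pav}. The finiteness argument below follows that pattern.

\begin{proof}
By Proposition~\ref{P2.1}(iii), $R_m=O(b^me^{-c\sqrt m})$ on $\ol\bbD$. Take
$\kappa$ and $\delta$ small. If $|z|\ge b-2\kappa(m+1)^{-1/2}$, then
$|z|^{-m-1}\le Cb^{-m}e^{c\sqrt m/2}$. Cauchy's estimate with radius
$\kappa(m+1)^{-1/2}$ therefore gives, on $\bbA_{m+1}$,
\[
|(\Pi R_mz^{-m-1})^{(k)}|\le Ck!\,\kappa^{-k}(m+1)^{k/2}e^{-c\sqrt m/2}
\le C_1^{k+1}k!^2e^{-c\sqrt m/4}.
\]
Summing over $m<n$, we get $|g_n^{(k)}|\le C_2^{k+1}k!^2$ on $\bbA_n$. On
$b\le|z|\le b+\delta$, each derivative of $g_n$ converges faster than any power
of $n$. By \eqref{3.4}, the limit of $g_n$ is $g$.

Suppose $g$ vanishes to infinite order at a point $\xi$ with $|\xi|=b$. Take a
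closed disk in $b\le|z|\le b+\delta$ that touches the critical circle at $\xi$.
On it, Taylor's formula gives $|g(z)|\le C_2^{k+1}k!\,|z-\xi|^k$ for all $k$.
Optimizing over $k$ gives $|g(z)|\le Ce^{-c'/|z-\xi|}$. So the integral of
$\log|g|$ over the boundary of the disk is $-\infty$, and $g\equiv0$. This is
impossible, since $h(\infty)=1$. Thus the zeros have finite order, so they are
isolated and finite in number. Decrease $\delta$ so that none lies in
$b<|z|\le b+\delta$.

Any two points of $\bbA_n$ are joined in $\bbA_n$ by a path of length
comparable to their distance. Taylor's formula at $\xi$ along such paths gives
(ii), and also $g_n'(z)=O(|z-\xi|^{k-1}+n^{-k})$. This proves (iii) in a fixed
neighborhood of $\Xi$. On the rest of $\bbA_n$, $|g_n|$ is bounded below and
$g_n'$ is bounded.

The coefficients of $P_n$ grow at most polynomially in $n$, which completes
(i). By \eqref{3.3}, $|P_n(\bar b_1)|=|P_0(\bar b_1)|>0$. Also,
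\[
\biggl|\frac{P_n(z)}{P_n(\bar b_1)}\biggr|\ge\prod_p\frac{|z-p|}{|z-p|+2},
\qquad\frac{P_n'(z)}{P_n(z)}=\sum_p\frac1{z-p},
\]
where $p$ runs over the zeros of $P_n$. This gives (iv).
\end{proof}

\section{Zeros Near an Analytic Arc}\label{s4}

Call an angle $\theta$ \emph{$(n,K)$-good} if there is $z_*\ne0$ with
$|\arg z_*-\theta|\le\pi/n$ such that $\tau\mapsto\Phi_n(z_*e^{\tau/n})$ has a
zero within $1/K$ of $2\pi ik$ for each integer $k$ with $|k|\le K$.

\begin{proposition}\label{P4.1}
Assume \eqref{G}. Suppose that for each integer $K$ and each compact interval
$J\subset I$, all $\theta\in J$ outside a set of measure $o(1)$ are
$(n,K)$-good. Then there is clock behavior on $I$ along $\calN$.
\end{proposition}

\begin{proof}
Let $K>\max(4,3/\veps)$. Cut $J$ into intervals of length $2\pi(K-1)/n$, and
discard what is left over. The number of these intervals that contain a good
angle is $N=n|J|/(2\pi(K-1))+o(n)$. Each such interval contains the arguments
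of $K-2$ successive zeros from the definition of goodness. These form $K-3$
pairs $(z,z')$ with $|z'/z-e^{2\pi i/n}|<\veps/n$.

By Proposition~\ref{P2.2}(i), there are $(K-1)N+o(n)$ zeros with argument in
$J$, and all but $o(n)$ obey $\bigl||z|-b\bigr|<\veps$. So at most $N+o(n)$
zeros have not been selected. In the ordering by argument, each of them
separates at most one pair. Hence at least $(K-4)N-o(n)$ zeros are
$\veps$-regular. Let $K\to\infty$.
\end{proof}

The next proposition is the main step. It uses the following weak type
inequality. Let $\gamma:\mathbb R\to\mathbb R$ have Lipschitz constant at most
$1$, put $\Gamma(y)=\gamma(y)+iy$, and let $\lambda$ be a complex measure on
$\bbC$. Then
\begin{equation}\label{4.1}
\biggl|\biggl\{y\Bigm|\sup_{r>0}\biggl|\int_{|t-\Gamma(y)|>r}
\frac{d\lambda(t)}{\Gamma(y)-t}\biggr|>\delta\biggr\}\biggr|
\le\frac{C\|\lambda\|}\delta
\end{equation}
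with an absolute constant $C$. This is due to Mattila--Melnikov \cite{MM} and
rests on the $L^2$ bound of \cite{CMM}; see also \cite[Chapters~2--3]{Tol}.

\begin{proposition}\label{P4.2}
Let $J$ be a compact interval. Let $A_n,B_n$ be analytic on a fixed
neighborhood of the segment $iJ$, with $\frac1n\log|A_n|\to0$ and
$\frac1n\log|B_n|\to0$ in $L^1_{\rm loc}$. Fix $K\ge1$. Then for all $y\in J$
outside a set of measure $o(1)$, there is $\zeta_0$ with
$|\Ima\zeta_0-y|\le\pi/n$ such that $e^{n\zeta}A_n(\zeta)+B_n(\zeta)$ has a
zero within $1/(Kn)$ of $\zeta_0+2\pi ik/n$ for each $|k|\le K$.
\end{proposition}

\begin{proof}
Choose closed rectangles $Q,Q'$ in the neighborhood, with $iJ$ in the interior
of $Q$ and $Q$ in the interior of $Q'$. Give mass $1/n$ to each zero of $A_n$
in $Q'$, and likewise for $B_n$. Let $\sigma_n$ be the sum of these two
measures and $\lambda_n$ their difference. Taking Laplacians in the hypothesis
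shows that $\|\sigma_n\|\to0$. Write
\[
V_n(\zeta)\equiv\frac1n\log\biggl|\frac{A_n(\zeta)}{B_n(\zeta)}\biggr|
=\int\log|\zeta-t|\,d\lambda_n(t)+\Real H_n(\zeta),
\]
with $H_n$ analytic inside $Q'$. Then $\Real H_n\to0$ in $L^1(Q')$, so
$\Real H_n$ and $H_n'$ tend to $0$ uniformly on $Q$.

Put $R=2\pi(K+1)$ and $\delta=1/(4KR)$. Take $n$ so large that
$|H_n'|\le\delta$ on $Q$. Let $G_n$ be the set of $\zeta\in Q$ such that, for
all $r>0$,
\begin{equation}\label{4.2}
\sigma_n(\{|t-\zeta|\le r\})\le\delta r,\qquad
\biggl|\int_{|t-\zeta|>r}\frac{d\lambda_n(t)}{\zeta-t}\biggr|\le\delta.
\end{equation}
Integrating the first inequality gives, for $\zeta\in G_n$,
\begin{equation}\label{4.3}
\int_{|t-\zeta|\ge r}\frac{d\sigma_n(t)}{|\zeta-t|^2}\le\frac{2\delta}r,\qquad
\int_{|t-\zeta|\le r}\log\frac r{|\zeta-t|}\,d\sigma_n(t)\le\delta r.
\end{equation}

\smallskip
{\it Step 1: $V_n$ is small and Lipschitz on $G_n$.} For $\zeta\in G_n$,
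\[
\int\bigl|\log|\zeta-t|\bigr|\,d\sigma_n(t)\le
C\|\sigma_n\|+\int_0^1\min(\delta r,\|\sigma_n\|)\frac{dr}r.
\]
So $|V_n|\le\eta_n$ on $G_n$, where $\eta_n\to0$.

Let $\zeta,\zeta'\in G_n$ and $s=|\zeta-\zeta'|$. We integrate
$\log|(\zeta'-t)/(\zeta-t)|$ against $\lambda_n$. Where $|t-\zeta|>2s$, use
\begin{equation}\label{4.4}
|\log(1+v)-v|\le|v|^2\qquad(|v|\le\tfrac12)
\end{equation}
with $v=(\zeta'-\zeta)/(\zeta-t)$. By \eqref{4.2} and \eqref{4.3}, this region
contributes at most $2\delta s$. Where $|t-\zeta|\le2s$, the integrand is
bounded in modulus by $\log(3s/|\zeta-t|)+\log(3s/|\zeta'-t|)$. By \eqref{4.3},
this region contributes at most $6\delta s$. Including $H_n$, we find
$|V_n(\zeta)-V_n(\zeta')|\le9\delta s\le s/2$.

\smallskip
{\it Step 2: the graph.} Extend $V_n$ from $G_n$ to a function $\tilde V_n$ on
$\bbC$ with Lipschitz constant $\frac12$ and $|\tilde V_n|\le\eta_n$. (If $G_n$
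is empty, take $\tilde V_n=0$.) For each $y$, the equation
$x+\tilde V_n(x+iy)=0$ has a unique solution $x=\gamma_n(y)$. The function
$\gamma_n$ has Lipschitz constant at most $1$, and $|\gamma_n|\le\eta_n$. So
$\gamma_n(y)+iy\in Q$ for $y\in J$ and large $n$.

The set of $y$ for which $\gamma_n(y)+iy$ violates \eqref{4.2} has measure at
most $C\|\sigma_n\|/\delta=o(1)$. For the second inequality in \eqref{4.2},
this is \eqref{4.1}. For the first, it is the Hardy--Littlewood inequality for
the projection of $\sigma_n$ onto the imaginary axis. For every other $y\in J$,
the point $\zeta_*=\gamma_n(y)+iy$ lies in $G_n$, and so
$\Real\zeta_*+V_n(\zeta_*)=0$. That is,
\[
e^{n\zeta_*}A_n(\zeta_*)/B_n(\zeta_*)=-e^{-i\vartheta}
\qquad\text{for some }\vartheta\in[-\pi,\pi].
\]

\smallskip
{\it Step 3: the zeros.} The atoms of $\sigma_n$ have mass at least $1/n$, so
by \eqref{4.2} none is closer to $\zeta_*$ than $1/(n\delta)$. For
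$|\tau|\le R$ we may therefore write
$(A_n/B_n)(\zeta_*+\tau/n)=(A_n/B_n)(\zeta_*)\,e^{\psi(\tau)}$, where
\[
\psi(\tau)=n\int\log\Bigl(1+\frac{\tau}{n(\zeta_*-t)}\Bigr)d\lambda_n(t)
+n\bigl[H_n(\zeta_*+\tau/n)-H_n(\zeta_*)\bigr].
\]
By \eqref{4.2}--\eqref{4.4},
$|\psi|\le R\delta+2R^2\delta^2+R\delta<1/K$. The zeros we seek are the
solutions of $\tau+\psi(\tau)\in i\vartheta+2\pi i\bbZ$. By Rouch\'e's theorem,
there is one within $1/K$ of $i\vartheta+2\pi ik$ for each $|k|\le K$. Take
$\zeta_0=\zeta_*+i\vartheta/n$.
\end{proof}

We can now prove our main result.

\begin{theorem}\label{T4.3}
Assume \eqref{1.2}, let $I$ be an analytic arc, and let $\calN$ be an infinite
set of integers. The following are equivalent along $\calN$:
\begin{itemize}
\item[(1)] There is clock behavior on $I$.
\item[(2)] $\nu_n$ tends weakly to the uniform measure on $|z|=b$.
\item[(3)] Condition \eqref{G} holds.
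\end{itemize}
\end{theorem}

{\it Remarks.} 1. So there is always clock behavior on $I$ along a
subsequence, and along the full sequence if $|\alpha_n|^{1/n}\to b$.

2. If the analytic arcs cover almost all of the circle, then \eqref{G} implies
clock behavior on the whole circle. Indeed, finitely many compact intervals in
those arcs carry all but an arbitrarily small fraction of the zeros.

\begin{proof}
(2) and (3) are equivalent by Proposition~\ref{P2.2}. Assume (3). In the
variable $\zeta=\log(z/b)$, Theorem~\ref{T3.1} supplies the hypotheses of
Proposition~\ref{P4.2}. That in turn supplies the hypotheses of
Proposition~\ref{P4.1}, and (1) follows.

Suppose (1) holds and (3) fails. Take $u$ from Proposition~\ref{P2.2}(ii) and
put $v(\zeta)=u(be^\zeta)-\log b$. Near a point $\zeta_0\in iI$, we have
$v(x+iy)=x$ for $x\ge0$ and $v(x+iy)\le\veps x$ for $x\le0$. So for small $r$,
the mean of $v$ over $|\zeta-\zeta_0|=r$ is at most $(1-\veps)r/\pi$. But by
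(1), the measure $\frac1{2\pi}\Delta v$ dominates $dy/2\pi$ on $iI$. By
Jensen's formula, the same mean is at least
$v(\zeta_0)+\int_0^r\frac{2t}{2\pi}\frac{dt}t=r/\pi$. This is a contradiction.
\end{proof}

To apply the theorem to given coefficients when $b=1$, we need a way to
recognize analytic arcs.

\begin{proposition}\label{P4.4}
Let $p\ge1$ be an integer and $T=\{t\in\bbC\mid t^p\in[0,1]\}$. Suppose that
$\alpha_n=\int t^n\,d\sigma(t)$ for large $n$, where $\sigma$ is a complex
measure on $T$ with no mass on $\partial\bbD$. Then, off the $p$-th roots of
unity, $\mu$ is given by a positive real analytic weight.
\end{proposition}

\begin{proof}
The complex measures on $T$ form a Banach algebra under multiplicative
convolution $*$, and moments multiply under $*$. Let $\sigma_N=t^N\sigma$, and
let $\tilde\sigma_N$ be the measure whose moments are the conjugates of those
of $\sigma_N$. Both have norm $o(1)$ as $N\to\infty$.

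Fix a closed arc containing no $p$-th root of unity. Let $\Omega$ be a small
connected neighborhood of the closed sector of $\ol\bbD$ that the arc subtends.
Then $|1-zt|$ is bounded below on $\Omega\times T$. For large $N$, the map
\[
\phi\mapsto(1-zt)^{-1}\bigl[\sigma_N-z\,\tilde\sigma_N*\phi*(t\phi)\bigr]
\]
is a contraction of the ball $\|\phi\|\le\frac12$, uniformly in $z\in\Omega$.
The moments $f_n(z)$ of its fixed point are analytic on $\Omega$, are bounded
by $\frac12$, and obey
\[
f_n=\frac{\alpha_{N+n}+zf_{n+1}}{1+\bar\alpha_{N+n}zf_{n+1}}.
\]
This is the Schur recursion, and it determines the Taylor series of $f_0$ at
$0$. By Geronimus' theorem \cite[Section~3.1]{OPUC}, $f_0$ is the $N$-th Schur
iterate of the Schur function $f$ of $\mu$. Undoing $N$ steps of the recursion
shows that $f$ is analytic across the arc, with $|f|<1$ on it. Hence
$d\mu=(1-|f|^2)|1-zf|^{-2}\,d\theta/2\pi$ there.
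\end{proof}

\begin{corollary}\label{C4.5}
Let $\alpha_n=\sum_{\ell=1}^LC_\ell b_\ell^na_\ell(n)$ for large $n$, with
$C_\ell\ne0$ and distinct $b_\ell$ of modulus $b$. There is clock behavior on
the whole circle, along the full sequence, in each of these cases:
\begin{itemize}
\item[(i)] $b<1$ and $a_\ell(n)=n^{s_\ell}\exp(c_\ell n^{\gamma_\ell})$, where
$s_\ell,c_\ell\in\bbC$ and $0\le\gamma_\ell<1$;
\item[(ii)] the $b_\ell$ are roots of unity and $a_\ell(n)=(n+2)^{-s_\ell}$,
where $s_\ell>0$.
\end{itemize}
\end{corollary}

{\it Remark.} Clock spacing for slowly decaying coefficients, as in (ii), had
been observed empirically; see the introduction of \cite{Sim}.

\begin{proof}
In both cases $a_\ell(n+1)/a_\ell(n)\to1$. Since the Vandermonde matrix of the
$b_\ell$ is invertible,
$\max_{0\le k<L}|\alpha_{n+k}|\asymp b^n\max_\ell|a_\ell(n)|=b^ne^{o(n)}$.
This gives \eqref{1.2} and \eqref{G}.

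The Le Roy--Lindel\"of theorem \cite[Chapter~V]{Lin} says that $\sum a(n)w^n$
continues to $\bbC\setminus[1,\infty)$ if $a$ is analytic on $\Real x\ge1$ and
$\log^+|a(x)|=o(|x|)$ there. So in case (i), the only singularities of $S$ on
the critical circle are among the $\bar b_\ell$. In case (ii), use
Proposition~\ref{P4.4} and
$(n+2)^{-s}=\Gamma(s)^{-1}\int_0^1t^{n+1}(\log\frac1t)^{s-1}dt$. Now apply
Theorem~\ref{T4.3} and Remark~2 after it.
\end{proof}

\section{Zeros Without Analytic Continuation}\label{s5}

In this section the critical circle may be a natural boundary for $h$.

\begin{theorem}\label{T5.1}
Let $b<1$. Suppose there are $C_0$, $k$, and $c>0$ such that for $n\in\calN$,
\begin{equation}\label{5.1}
\int\log\bigl(1+b^{-n}|\Phi_n(z_\theta)|\bigr)\frac{d\theta}{2\pi}\le C_0,
\qquad\max_{n-k\le m<n}b^{-m}|\alpha_m|\ge c.
\end{equation}
Then there is clock behavior on the whole circle along $\calN$.
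\end{theorem}

\begin{proof}
For a function $X$ of $\theta$, write $[X]=\int\log(1+|X|)\,d\theta/2\pi$. This
quantity is subadditive. Put $[f]_r=[f(re^{i\theta})]$ and
$\Psi_n=b^{-n}\Phi_n$. Recall that $\log(1+|f|)$ is subharmonic when $f$ is
analytic.

\smallskip
{\it Step 1: bounds on circles.} By subharmonicity, $[\Psi_n]_r\le C_0$ for
$r\le b$, and $[z^{-n}\Phi_n]_r\le C_0$ for $r\ge b$. So $[h]_r\le C_0$ for
$r>b$, and $h$ is in the Nevanlinna class of $|z|>b$. It therefore has nonzero
nontangential limits $h(z_\theta)$ for a.e.\ $\theta$, and $[h]_b\le C_0$.

Since $B_n=(z/b)^n(z^{-n}\Phi_n-h)$, we have
$\limsup_{r\downarrow b}[B_n]_r\le2C_0$. By Proposition~\ref{P2.1}(iii),
$[B_n]_1=o(n)$. As $[B_n]_r$ is convex in $\log r$, for each fixed $x>0$,
\begin{equation}\label{5.2}
[B_n]_{be^{x/n}}\le2C_0+o(1).
\end{equation}

\smallskip
{\it Step 2: a Liouville argument.} For a.e.\ $\theta$, define the entire
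function
\[
t_{n,\theta}(\tau)=\Psi_n(z_\theta e^{\tau/n})-e^{in\theta}h(z_\theta)e^\tau.
\]
By Step~1, $[t_{n,\theta}(\tau)]\le2C_0+2\max(0,\Real\tau)$. For $\Real\tau>0$
we improve this by writing
\[
t_{n,\theta}(\tau)=B_n(z_\theta e^{\tau/n})+e^{in\theta}e^\tau X_n,\qquad
X_n=h(z_\theta e^{\tau/n})-h(z_\theta).
\]
Here $X_n\to0$ a.e.\ and $[X_n]\le2C_0$. Splitting according to whether
$|e^\tau X_n|\le1$ gives $[e^\tau X_n]\le\log2+2C_0+o(1)$. With \eqref{5.2}, we
conclude that for every $\tau\in\bbC$,
\[
\limsup_{n\in\calN}\,[t_{n,\theta}(\tau)]\le C_1\equiv4C_0+\log2.
\]

Let $Y_n(\theta)$ be the mean of $\log(1+|t_{n,\theta}|)$ over $|\tau|=R$. By
Fubini's theorem and Fatou's lemma, $\limsup\int Y_n\,d\theta/2\pi\le C_1$, and
$C_1$ does not depend on $R$. Also $\log(1+|t_{n,\theta}(0)|)\le Y_n$. Bound
$\log|(t_{n,\theta}(\tau)-t_{n,\theta}(0))/\tau|$ by its Poisson integral over
$|\tau|=R$. For $|\tau|\le R/2$ the kernel is at most $3$, so
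\[
|t_{n,\theta}(\tau)-t_{n,\theta}(0)|\le|\tau|R^{-1}e^{6Y_n(\theta)}.
\]
For large $n$, the right side is at most $|\tau|R^{-1/2}$ outside a set of
$\theta$ of measure $O(1/\log R)$. Since $R$ is arbitrary,
\begin{equation}\label{5.3}
\Psi_n(z_\theta e^{\tau/n})=t_{n,\theta}(0)+e^{in\theta}h(z_\theta)e^\tau+o(1),
\end{equation}
where the supremum of the error over any compact set of $\tau$ tends to zero in
measure.

\smallskip
{\it Step 3: $t_{n,\theta}(0)$ is not small.} By \eqref{5.1} and
Proposition~\ref{P2.1}(ii), $\max_{|z|\le b/2}|\Psi_n|$ is bounded below. At a
point where this maximum is attained, bound $\log|\Psi_n|$ by its Poisson
integral over $|z|=r$, where $\frac34b\le r\le b$. The kernel lies between
$\frac15$ and $5$, so $\int\log^-|\Psi_n(re^{i\theta})|\,d\theta\le C_2$,
uniformly in such $r$ and in $n$.

Fix $\eta>0$. There is thus $\lambda>0$ such that, for every $x>0$ and all
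large $n$, $|\Psi_n(z_\theta e^{-x/n})|\ge3\lambda$ outside a set of measure
$\eta$. Choose $x$ with $e^{-x}|h(z_\theta)|\le\lambda$ outside a set of
measure $\eta$. Then \eqref{5.3} at $\tau=-x$ gives
$|t_{n,\theta}(0)|\ge\lambda$ outside a set of measure $3\eta$.

Recall that $[t_{n,\theta}(0)]\le2C_0$. So outside a set of measure $4\eta$,
both coefficients in \eqref{5.3} are bounded above and below, independently of
$n$. For such $\theta$, the zeros of the main term form a progression
$\tau_*+2\pi i\bbZ$, with $|\Ima\tau_*|\le\pi$ and $\Real\tau_*$ bounded. By
Rouch\'e's theorem, for large $n$, all $\theta$ outside a set of measure
$5\eta$ are $(n,K)$-good. Since \eqref{5.1} implies \eqref{G},
Proposition~\ref{P4.1} applies.
\end{proof}

\begin{corollary}\label{C5.2}
Let $0<b<1$ and $\alpha_n=b^n\int\omega^n\,d\sigma(\omega)$, where $\sigma$ is
a complex measure on $\partial\bbD$ with at least one atom. Then there is clock
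behavior on the whole circle along the full sequence. In particular, this holds
if
\[
\alpha_n=\sum_{\ell=1}^\infty C_\ell b_\ell^n+b^n\veps_n,\qquad
0<\sum|C_\ell|<\infty,\qquad\sum|\veps_n|^2<\infty,
\]
where the $b_\ell$ are distinct of modulus $b$.
\end{corollary}

\begin{proof}
Let $\omega_0$ be an atom. The average of $\bar\omega_0^mb^{-m}\alpha_m$ over
$n-k\le m<n$ differs from $\sigma(\{\omega_0\})$ by at most
\[
\int_{\omega\ne\omega_0}\Bigl|\frac1k\sum_{j=0}^{k-1}(\bar\omega_0\omega)^j
\Bigr|\,d|\sigma|(\omega).
\]
This does not depend on $n$, and it tends to $0$ as $k\to\infty$. So
\eqref{1.2} and the second condition in \eqref{5.1} hold.

By \eqref{2.2} and Proposition~\ref{P2.1}(iii), on the critical circle,
\[
z^{-n}\Phi_n=-d\sum_{m<n}\bar\alpha_mz^{-m-1}+O(1).
\]
Up to the factor $z^{-1}$, this sum is a one-sided partial sum of the Fourier
series of a measure. By Kolmogorov's theorem, such sums are bounded in
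$L^{1/2}$. This gives the first condition in \eqref{5.1}.

For the last assertion, note that an $\ell^2$ sequence is the moment sequence
of an $L^2$ density.
\end{proof}

\section{Zeros for Competing Exponentials}\label{s6}

We return to \eqref{3.2} and put $\rho_n(z)=\rho(z,\Xi\cup Z_n)$. The number of
points in $\Xi\cup Z_n$ is bounded. As in \cite{S2}, it is convenient to work
with $\Pi\Phi_n$, that is, to add the points $\bar b_\ell$ to the zeros.

\begin{theorem}\label{T6.1}
Assume \eqref{3.2}. Then there are finitely many Nevai--Totik points, and there
is $M$ such that the following hold for large $n$, with
$\bbS_n=\{z\mid||z|-b|\le Mn^{-1}\log n\}$.
\begin{itemize}
\item[(1)] The zeros of $\Phi_n$ beyond the outer edge of $\bbS_n$ converge,
with multiplicity, to the Nevai--Totik points. At most $\deg\Pi-1$ zeros lie
within the inner edge.
\item[(2)] Let $z_0\in\bbS_n$ be a zero of $\Pi\Phi_n$ with
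$\rho_n(z_0)\ge M/n$. Then $\Pi\Phi_n$ has exactly three zeros
$z_0e^{\tau/n}$ with $|\tau|<3\pi$, counting multiplicity. They are $z_0$ and
\[
z_0e^{\pm2\pi i/n}+O\biggl(\frac1{n^2\rho_n(z_0)}\biggr).
\]
\item[(3)] The number of zeros in $\bbS_n$ with $\rho_n<M/n$ is bounded in $n$.
\end{itemize}
\end{theorem}

\begin{proof}
We use \eqref{3.4} and Theorem~\ref{T3.2}, which already gives the finiteness.
For fixed $M$ and large $n$, the $O(n^{-1}\log n)$ neighborhoods of $\bbS_n$
used below lie in $\bbA_n$.

(1) Between $\bbS_n$ and $|z|=b+\delta$, we have
$|(z/b)^ng_n|\ge n^{M/2-C}>|P_n|$ if $M$ is large. So there are no zeros there.
In $|z|\ge b+\delta$, apply Hurwitz's theorem.

Next, choose a circle $|z|=r$ at distance at least $1/n$ from $Z_n$, with
$\frac12Mn^{-1}\log n\le b-r\le Mn^{-1}\log n$. On it,
\begin{equation}\label{6.1}
|(z/b)^ng_n|\le Cn^{-M/2}<|P_n|.
\end{equation}
By Rouch\'e's theorem, $\Phi_n$ and $P_n$ have equally many zeros in $|z|<r$.

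(2) Let $|\tau|\le4\pi$ and $z=z_0e^{\tau/n}$. If $M$ is large, then
$\rho_n(z)\ge\rho_n(z_0)/2$. So $(g_n/P_n)(z)=(g_n/P_n)(z_0)e^{\psi(\tau)}$,
with $\psi(0)=0$ and $|\psi|\le C'/(n\rho_n(z_0))<1$. The zeros are the
solutions of $\tau+\psi(\tau)=2\pi ik$, $k\in\bbZ$. By Rouch\'e's theorem, in
$|\tau|<3\pi$ there is exactly one for each $k\in\{0,\pm1\}$ and none for other
$k$.

(3) Otherwise, along a subsequence, there are points $y_n\to y$ within $M/n$ of
$\bbS_n$ such that the number of zeros in $|z-y_n|<M/n$ tends to infinity. Put
$z=y_n+\tau/n$. After division by suitable constants and passage to a further
subsequence, each of $P_n(z)$ and $g_n(z)$ converges locally uniformly to a
nonzero polynomial in $\tau$. For $P_n$, this holds because the degree is
bounded. For $g_n$, use Theorem~\ref{T3.2}(iii) if $n\rho(y_n,\Xi)\to\infty$,
and Theorem~\ref{T3.2}(ii) otherwise.

So a normalization of \eqref{3.4} converges, along a subsequence, to
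$Q_1(\tau)e^{\tau/y}+Q_2(\tau)$, where $Q_1,Q_2$ are polynomials, not both
zero. This function does not vanish identically, which contradicts Hurwitz's
theorem.
\end{proof}

\begin{corollary}\label{C6.2}
Assume \eqref{3.2} with constant $p_\ell$.

{\rm(i)} The zeros of $\Phi_n$ nearest to $\bar b_\ell$ are
$\bar b_\ell e^{\pm2\pi i/n}+O(n^{-2})$.

{\rm(ii)} Suppose that $Z_n$ stays a fixed distance from the critical circle,
as it does when $L=1$. Then, in a fixed annulus about that circle, all zeros of
$\Pi\Phi_n$, ordered by argument, obey
\[
|z_j|=b+O\Bigl(\frac{\log n}n\Bigr),\qquad
\frac{z_{j+1}}{z_j}=e^{2\pi i/n}+O\Bigl(\frac1{n\log n}\Bigr).
\]
If $\Xi=\emptyset$, the errors are $O(n^{-1})$ and $O(n^{-2})$.
\end{corollary}

\begin{proof}
(i) The $P_n$ have bounded coefficients, and
$|P_n(\bar b_\ell)|=|g(\bar b_\ell)|=|P_0(\bar b_\ell)|>0$. So
$\rho_n(\bar b_\ell)$ is bounded below. Apply Theorem~\ref{T6.1}(2) with
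$z_0=\bar b_\ell$.

(ii) In a thin fixed annulus, $|P_n|\asymp1$. By \eqref{6.1}, the maximum
principle, and the proof of Theorem~\ref{T6.1}(1), all zeros in that annulus
lie in $\bbS_n$. At each of them, $|z/b|^n|g_n(z)|\asymp1$. If $z$ is within
$\frac b2n^{-1}\log n$ of $\Xi$, this product is $O(n^{-1/2}\log n)$. So
$\rho_n\ge\frac b2n^{-1}\log n$ at every such zero. If $\Xi=\emptyset$, then
$\rho_n\asymp1$ and $|g_n|\asymp1$, and so $|z|=b+O(1/n)$.

By Theorem~\ref{T6.1}(2), each zero has a successor with the stated error, and
the successor map is a permutation. One turn around the circle uses $n-o(n)$
zeros, and there are at most $n+L$ in all. So the permutation is a single cycle
making one turn, and it lists the zeros by argument.
\end{proof}

\section{Sharpness of the Hypotheses}\label{s7}

Fix $0<b<1$. Call a zero $z_0$ of $\Phi_n$ \emph{lonely} if
$\Phi_n(z_0e^{\tau/n})$ has no other zero with $|\tau|<3\pi$. For large $n$, a
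lonely zero is not $1$-regular.

\begin{example}\label{E7.1}
{\it Given $\eta_m>0$ with $\eta_m^{1/m}\to1$, there are coefficients with
$0<\alpha_m\le\eta_mb^m$ and $\alpha_m^{1/m}\to b$ for which clock behavior
along the full sequence fails on every arc.} By Proposition~\ref{P2.1}(iv), $h$
can thus be made to lie in every Gevrey class on the critical circle, for
instance.

Choose a concave increasing function $p$ with $p(m)=o(m)$ and
$p(m)\ge\max(1+\sqrt m,\log(1/\eta_m))$. Choose $m_j\to\infty$ such that
$x_j=p(m_j)/m_j$ obeys $x_{j+1}\le x_j/2$. This forces $m_{j+1}\ge2m_j$. Let
$\alpha_m=b^me^{-p(m)}$ if $m$ is one of the $m_j$, and
$\alpha_m=b^me^{-3p(m)}$ otherwise.

Take $n=2m_j$ and $z=z_\theta e^{-x_j+\tau/n}$, with $\tau$ bounded. We have
$mx_j\le2p(m)$ for $m<n$, and $m_ix_j\le p(m_i)/2$ for $i<j$. So
$|\alpha_mz^{-m-1}|\le Ce^{-p(m)/2}$ for all $m<n$ other than $m_j$. By
\eqref{2.2} and dominated convergence, uniformly in $\theta$,
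\[
z^{-n}\Phi_n(z)=h(z_\theta)-z_\theta^{-1}d(z_\theta)e^{-im_j\theta}e^{-\tau/2}
+o(1).
\]
Here $h(z_\theta)$ is continuous, and it is nonzero a.e. Where it is nonzero,
the zeros of the main term form a progression with step $4\pi i$. So each
$\theta$ in a compact set where $h\ne0$ is within $(2\pi+o(1))/n$ of the
argument of a lonely zero. Hence at least $n|J|/4\pi-o(n)$ zeros with argument
in $J$ are lonely. By Proposition~\ref{P2.2}(i), this is half of them.
\end{example}

\begin{example}\label{E7.2}
{\it Given $0<v_m\to\infty$, there is a sequence $\veps_m\to0$ with
\[
|\veps_m|\le v_m(m+1)^{-1/2},\qquad\sum|\veps_m|^2/v_m<\infty,
\]
such that for $\alpha_m=b^m(\frac12+\veps_m)$, all but $o(n)$ zeros are lonely
along a subsequence.} With $v_m=\log(m+2)$, the remainder lies in $\ell^p$ for
every $p>2$. Note that $\alpha_{m+1}/\alpha_m\to b$.

We build $\veps$ in blocks. At stage $j$, suppose $\veps_m$ has been chosen for
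$m<N$. Let $\Phi_n^0,h_0,d_0$ correspond to $\veps_m=0$ for $m\ge N$. For that
sequence, $g_n$ converges in a full neighborhood of the critical circle. So by
\eqref{3.4}, near the circle and away from $z=b$,
\[
z^{-n}\Phi_n^0=h_0+\frac{d_0}{2(z-b)}(b/z)^n+o(1).
\]
Let $E$ be a compact set of angles, of measure at least $2\pi(1-1/j)$, on which
$z_\theta\ne b$ and $h_0(z_\theta)\ne0$.

We choose $T$ large, then $\delta$ small, and then $n$ large and even. Put
$k=\lfloor\delta n\rfloor$. By Kahane's theorem \cite{Kah}, there are
polynomials of degree $k-1$ with unimodular coefficients whose modulus on
$\partial\bbD$ is $(1+o(1))\sqrt k$. Let $Q$ be such a polynomial multiplied by
$Tk^{-1/2}$. Define $\veps_m$ for $N\le m<n$ by
$\sum_{N\le m<n}\bar\veps_mw^m=w^{n/2}Q(w)$. For large $n$, this block obeys
$|\veps_m|\le\min(1/(4j),v_m(m+1)^{-1/2})$, and it contributes at most $2^{-j}$
to $\sum|\veps_m|^2/v_m$.

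For $m\ge n/2$, both $\Phi_m^*$ and $\Phi_m^{0*}$ equal $d_0+O(b^{n/2})$. Let
$z=z_\theta e^{\tau/n}$, with $\theta\in E$ and $\tau$ bounded, and put
$X=(b/z)^{n/2}=e^{-in\theta/2}e^{-\tau/2}$. By \eqref{2.2} and Bernstein's
inequality for $Q$,
\[
z^{-n}\Phi_n=h_0(z_\theta)-\frac{d_0(z_\theta)Q(e^{-i\theta})}{z_\theta}X
+\frac{d_0(z_\theta)}{2(z_\theta-b)}X^2+O(\delta)+o(1).
\]
The constant in $O(\delta)$ depends on $T$ and on the bound for $\tau$. If $T$
is large, the roots of the quadratic obey $|X_1|<e^{-10}$ and $|X_2|>e^{10}$.
They lie in a compact subset of $\bbC\setminus\{0\}$ that does not depend on
$\delta$ or $n$.

Each root gives a progression in $\tau$ with step $4\pi i$, one on each side of
the critical circle. By Rouch\'e's theorem, on each side, every $\theta\in E$
is within $(2\pi+1/j)/n$ of the argument of a lonely zero. So at least
$n|E|/(2\pi+1/j)$ zeros are lonely. Later blocks do not change $\Phi_n$.
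\end{example}

{\it Remark.} The decay rate $m^{-1/2}$ also separates lattice-like from
disordered zeros for polynomials with independent random coefficients
\cite{KKM}.

\begin{example}\label{E7.3}
{\it For each $0<\gamma<\frac12$, there are coefficients
$\alpha_m=Cb^m+O(b^me^{-m^\gamma})$, with $C\ne0$, that have infinitely many
Nevai--Totik points. The number of lonely zeros of $\Phi_n$ tends to infinity.}

Choose $s\in(0,1)$ with $s/(1+s)>\gamma$. For small $\veps>0$, put
\[
u=(1+b/z)^{-s},\qquad h(z)=\frac z{z-b}\,e^{1-u}\,\frac{\cos\veps u}{\cos\veps}.
\]
This function is analytic off $[-b,0]$, except for a simple pole at $b$. It has
no zeros in $|z|\ge1$, and it has infinitely many simple zeros in $(-1,-b)$.
Let $\mu$ have weight proportional to $|h(e^{i\theta})|^{-2}$. Then
$d(z)=\ol{h(1/\bar z)}$ has radius of convergence $1/b$, so
$\limsup|\alpha_m|^{1/m}=b$ by the theorem of Nevai--Totik \cite{NT}. By
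Hurwitz's theorem, each zero of $h$ in $(-1,-b)$ attracts a lonely zero of
$\Phi_n$.

By Proposition~\ref{P2.1}(iv), for $b<r<1$ and $b^2<q<b$,
\[
\bar\alpha_m=-\frac1{2\pi i}\oint_{|z|=r}z^m\frac{h(z)}{d(z)}\,dz+O(q^m).
\]
Fix $\eta>0$ with $s(\frac\pi2+2\eta)<\frac\pi2$. Let $z=-b+te^{i\phi}$, with
$t$ small and $|\phi-\pi|\le\frac\pi2+\eta$. Then
$|\arg u|\le s(\frac\pi2+2\eta)$, so $|h|\le C'e^{-ct^{-s}}$ if $\veps$ is
small. On the two edges of this sector, $|z|\le be^{-ct}$.

Deform the contour to two short pieces of these edges, joined by an arc of a
circle $|z|=r'<b$. The pole contributes $\bar Cb^m$ with $C\ne0$, and the arc
contributes $O(r'^m)$. The edges contribute at most a constant times
$b^m\max_te^{-c(t^{-s}+mt)}\le b^m\exp(-cm^{s/(1+s)})$.
\end{example}

\section{Connection to the Results of Simon}\label{s8}

Corollary~\ref{C6.2} gives the conclusions of \cite[Theorem~5.1]{S2}, with the
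remainder $O((b\Delta)^n)$ replaced by $O(b^ne^{-c\sqrt n})$.
Theorem~\ref{T6.1}(1) extends the bound of $L-1$ interior zeros in
\cite[Theorem~4.1]{S2} up to distance $Mn^{-1}\log n$ from the critical circle.

The proviso on $Z_n$ in Corollary~\ref{C6.2}(ii) does not appear in the
November 2004 text of \cite{S2}, but some proviso is needed. Take $L=2$ in
\eqref{1.3}, with $b_1/b_2$ not a root of unity. The zero of $P_n$ solves
\[
\frac{z-\bar b_1}{z-\bar b_2}=-\frac{\bar C_1}{\bar C_2}
\Bigl(\frac{\bar b_1}{\bar b_2}\Bigr)^n.
\]
These points are dense in a circle or line that separates $\bar b_1$ from
$\bar b_2$, and which therefore crosses the critical circle. By \eqref{3.4},
\eqref{6.1}, and Hurwitz's theorem, each of its points in $|z|<b$ is a limit
point of zeros of the $\Phi_n$. This limit set was already identified in
\cite{MMS1}. It follows that in no fixed annulus do all the zeros stay within
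$O(n^{-1}\log n)$ of the critical circle. Theorem~\ref{T6.1} needs no proviso,
because its error term accounts for the distance to $Z_n$.

Two questions remain. Theorem~\ref{T4.3} settles clock behavior on analytic
arcs, but at a natural boundary we have only the sufficient condition of
Theorem~\ref{T5.1}. We also have not proved Corollary~\ref{C4.5}(ii) when the
$b_\ell$ are arbitrary points of the unit circle.

\end{document}
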